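\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mt}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\rs}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{e}}
\newcommand{\lift}[2]{\langle #1\rangle_{#2}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sb}{\overline{S}}

\begin{document}

\title[$\sigma$-countably tight homogeneous compacta]{On homogeneous compacta that are $\sigma$-countably tight but not countably tight}
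\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juh\'asz and van Mill asked whether it is consistent that some homogeneous compactum is a countable union of countably tight subspaces without being countably tight. We show that it is. In a ccc extension we construct a zero-dimensional homogeneous compactum of tightness $\omega_1$ that is the union of three dense, countably tight subspaces. It is therefore independent of ZFC whether the Juh\'asz--van Mill extensions of de la Vega's theorem apply to any homogeneous compactum of uncountable tightness. The value $\omega_1$ is the largest possible.
\end{abstract}

\maketitle

\section{Introduction.}

Confirming a conjecture of Arhangel'ski\u{\i}, de la Vega \cite{dlV} proved that $|X|\le 2^{t(X)}$ for every homogeneous compactum $X$. Here $t(X)$ is the tightness of $X$, and $X$ is \emph{homogeneous} if its autohomeomorphisms act transitively on it. The same bound holds for \emph{power homogeneous} compacta, those having a homogeneous power \cite{AVR}. In particular, such a space has cardinality at most $\cont$ if it is \emph{countably tight} (CT), meaning that each point in the closure of a set is in the closure of a countable subset.

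Juh\'asz and van Mill proposed replacing countable tightness by a weaker hypothesis. A space is $\sigma$-CT if it is covered by countably many CT subspaces.

\begin{theorem}[Juh\'asz, van Mill {\cite[Theorems 4.1 and 4.2]{JvM}}]\label{jvm}
A homogeneous compactum has cardinality at most $\cont$ if it is the union of finitely many CT subspaces, or of countably many dense CT subspaces.
\end{theorem}

Carlson \cite{C1} extended the second case to power homogeneous compacta and introduced the weak tightness $wt(X)$. Further bounds in terms of $wt(X)$ and the almost tightness $at(X)$ were obtained in \cite{BC} and \cite{C2}. This work left open whether Theorem~\ref{jvm} applies to even one space that is not countably tight.

\begin{question}[Juh\'asz, van Mill {\cite[Problem 4.1]{JvM}}]\label{problem}
Can there consistently be a $\sigma$-CT homogeneous compactum of uncountable tightness?
\end{question}

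Without homogeneity $\omega_1+1$ is an example, and without compactness there are examples among topological groups \cite{JvM}. The usual sources of homogeneous compacta do not help, however. If $Y^\omega$ is $\sigma$-CT then $Y$ is CT, and no closed subspace of a $\sigma$-CT compactum maps onto $2^{\omega_1}$ \cite{JvM}. The first fact excludes infinite powers. The second excludes non-metrizable compact groups, among them the consistent example of Bella and Carlson \cite{BC} with $wt(X)<t(X)$. It also excludes van Mill's consistent homogeneous compactum of countable $\pi$-weight and uncountable tightness \cite{vM}.

We answer Question~\ref{problem} affirmatively.

\begin{mt}
It is consistent with ZFC that there is a zero-dimensional homogeneous compactum $X$ with $t(X)=\chi(X)=\omega_1$ that is the union of three disjoint, dense, countably tight subspaces.
\end{mt}

An additional set-theoretic assumption is necessary: if $2^\omega<2^{\omega_1}$ then the spaces in Theorem~\ref{jvm} are first countable. Thus the Main Theorem yields an independence result (Corollary~\ref{indep}). The example satisfies $\pi\chi(X)=wt(X)=at(X)<t(X)$ (Corollary~\ref{invariants}), and no $\sigma$-CT compactum has larger tightness (Proposition~\ref{upper}).

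Every point of our space is the last point of a copy of $\omega_1+1$, and this copy is the only reason why the tightness at the point is uncountable. We first use $\diamondsuit$ to arrange this at one point of a tree of height $\omega_1$. We then carry the local structure to all other nodes of the tree by maps that we call charts. Finally we force, for each branch, a homeomorphism that fits the charts along it. The charts are themselves generic, and this is what makes the iteration ccc.

Compacta built by resolving points along a tree go back to Fedorchuk \cite{F}; see also Koszmider \cite{Kos}. Obtaining homogeneity by lifting homeomorphisms of a fiber is the idea behind the examples of van Mill \cite{vM} and of Hart and Ridderbos \cite{HR}. Our use of $\diamondsuit$ follows Ostaszewski \cite{O}. The amalgamation in \S4 resembles the one for Tennenbaum's generic Suslin tree \cite{T}, and it is phrased in terms of reductions to countable models, as for semi-Cohen algebras \cite{BJZ}.

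The local structure is built in \S2 and the compact topology in \S3. The forcing is treated in \S4, and \S5 contains the proof of the Main Theorem and its corollaries. A \emph{compactum} is a compact Hausdorff space. Our references for cardinal functions and for forcing are \cite{J} and \cite{K}.

\section{The local structure at a single point.}

Let $C=2^\omega$, $S=2^{<\omega}$ and $\Sb=S\cup C$. Give $\Sb$ the compact topology in which the points of $S$ are isolated and the cones $\{u:u\supseteq c\rs n\}$ form a base at $c\in C$. Write $|u|$ for the length of $u$, and put
\[
\zero=000\ldots,\qquad \one=1000\ldots,\qquad Z=\{0^j:j<\omega\}.
\]
Let $Q$ be the set of eventually zero members of $C$. For $q\in Q$ define $\tau_q:\Sb\to\Sb$ by $\tau_q(u)=u+q\rs|u|$, with addition modulo $2$.

A \emph{letter map} is a length-preserving autohomeomorphism of $\Sb$. It is \emph{regular} if it agrees with some $\tau_q$ near each point other than $\zero$, and \emph{elementary} if this holds near $\zero$ as well. The elementary maps form a countable group. If $\sigma,\rho$ are regular, then $\sigma\rho$ is regular provided $\sigma$ is elementary or $\rho(\zero)=\zero$, and $\sigma^{-1}\rho$ is regular provided $\sigma(\zero)=\rho(\zero)$.

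The underlying set of our space is $X=C^{\omega_1}$. Let $o\in X$ be constantly $\zero$, and let $e_\xi$ have value $\one$ at $\xi$ and $\zero$ elsewhere. Put
\[
E=\{e_\xi:\xi<\omega_1\}\cup\{o\},\qquad K_\alpha=\{y\in X:y\rs\alpha=o\rs\alpha\}.
\]
The \emph{level} of $y\ne o$ is the least $\beta$ with $y(\beta)\ne\zero$.

Let $G$ be the group of all sequences $g=(g_\xi)_{\xi<\omega_1}$ of letter maps, multiplied coordinatewise. Each $g\in G$ induces a bijection $\hat g$ of $X$. We put $\hat g(o)=(g_\xi(\zero))_{\xi<\omega_1}$, and for $y$ of level $\beta$ we put
\[
\hat g(y)(\xi)=g_\xi(y(\xi))\ \text{ if }\xi\le\beta,\qquad \hat g(y)(\xi)=y(\xi)\ \text{ if }\xi>\beta.
\]
The identity $\widehat{gk}=\hat g\hat k$ holds if $\hat k(o)=o$. It also holds if, for some $\beta$, we have $\hat k(o)\in K_\beta$ and $g_\xi=\mathrm{id}$ for all $\xi>\beta$. We use it only in these cases.

For every $\alpha<\omega_1$ we will choose a \emph{label function} $\pi_\alpha:X\to\Sb$ and a homomorphism $\sigma\mapsto\lift{\sigma}{\alpha}$, the \emph{lift}, from the group of letter maps into $G$. For limit $\alpha$ we will also choose ordinals $\alpha_n<\alpha$ for $n<\omega$. They will have the following form.
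\begin{itemize}
\item On $K_\alpha$, $\pi_\alpha(y)=y(\alpha)$. Off $K_\alpha$, $\pi_\alpha(y)$ lies in $S$ and is a Borel function of $y\rs\alpha$.
\item The $\alpha$-th entry of $\lift{\sigma}{\alpha}$ is $\sigma$ and the later entries are the identity. The earlier entries are regular and fix $\zero$.
\end{itemize}

The successor step is explicit. Let $P_0=\Sb$ and $P_n=\{u:u\supseteq 0^n,\ |u|>2n\}$ for $n\ge1$. These sets form a clopen base at $\zero$. For $u\in P_n\setminus P_{n+1}$ let $\phi(u)=(u(n+1),\dots,u(2n))$. For a letter map $\sigma$, let $\tilde\sigma$ fix $\zero$ and replace the segment $\phi(u)$ of any other $u$ by $\sigma(\phi(u))$. Then $\tilde\sigma$ is regular and $\phi\tilde\sigma=\sigma\phi$. We put $\pi_{\xi+1}=\phi\circ\pi_\xi$ off $K_{\xi+1}$, and we let $\lift{\sigma}{\xi+1}$ agree with $\lift{\tilde\sigma}{\xi}$ below $\xi+1$.

A \emph{pair} is a member $(\alpha,n)$ of $\omega_1\times\omega$. Its \emph{level} is $\alpha$ and its \emph{threshold} is $n$. Define
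\begin{align*}
V(\alpha,n)&=\{y\in X:|\pi_\alpha(y)|\ge n\},\\
H(\alpha,n)&=\{g\in G: g\rs\alpha=\lift{g_\alpha}{\alpha}\rs\alpha,\text{ and }g_\alpha(u)=u\text{ whenever }|u|<n\}.
\end{align*}
The sets $V(\alpha,n)$ will be the basic neighborhoods of $o$, and each $H(\alpha,n)$ is a subgroup of $G$. Write $y\equiv_\alpha z$ if either $y=z$, or $y,z\notin K_\alpha$ and $\pi_\alpha(y)=\pi_\alpha(z)$. Let $\theta_{\xi,q}$ be the bijection of $X$ induced by $\lift{\tau_q}{\xi}$.

There are three kinds of \emph{steps} between pairs, and each step has a \emph{block} $B\subseteq\Sb$:
\begin{itemize}
\item[(i)] $(\xi,n)\to(\xi,n+1)$, with $B=2^n$;
\item[(ii)] $(\xi,n)\to(\xi+1,n)$, with $B=\{u:|u|\ge n\}\setminus P_n$;
\item[(iii)] $(\alpha_n,n)\to(\alpha,n)$ for limit $\alpha$, with $B=\varnothing$.
\end{itemize}
Write $a\le b$ if $b$ is reached from $a$ in finitely many steps. We require the following for all $\alpha$.
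\begin{enumerate}
\item If $a$ has level at most $\alpha$, then $a\le(\alpha,n)$ for all large $n$. If $\alpha$ is a limit, then $V(\alpha,n)=V(\alpha_n,n)$.
\item If $a\le(\alpha,n)$, then $V(\alpha,n)\subseteq V(a)$ and $H(\alpha,n)\subseteq H(a)$.
\item If $g\in H(\alpha,0)$, then $\pi_\alpha\circ\hat g=g_\alpha\circ\pi_\alpha$.
\item Suppose $(\beta,m)\le(\alpha,n)$ and $y\in V(\alpha,n)$. If $z\equiv_\beta y$, then $z\equiv_\alpha y$. If $\pi_\beta(y)\in Z$, then $\pi_\alpha(y)\in Z$.
\item If $\beta\le\alpha$, then $\pi_\alpha(e_\beta)\subseteq\one$.
\end{enumerate}
Throughout the paper, (1)--(5) refer to these conditions. Consider a step $a\to a'$ with block $B$, where $a$ has level $\xi$. Then $V(a)\setminus V(a')=\pi_\xi^{-1}[B]$, and the $\xi$-th entry of any member of $H(a')$ is the identity on $B$. Note also that the $\xi$-th entry of a member of $H(\xi+1,m)$ is the identity off $P_m$.

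\begin{lemma}\label{easy}
Suppose (1)--(4) hold below $\gamma$. Then the following hold for ordinals and pairs below $\gamma$.
\begin{itemize}
\item[(a)] Given $\beta$ and $b$, there is $k$ such that $V(b)$ contains every $y$ with $\pi_\beta(y)=0^j$ for some $j\ge k$.
\item[(b)] $H(\alpha,n)$ is closed in the following sense. If $g\in G$, and a net of elements $g^i\in H(\alpha,n)$ satisfies $g^i_\xi(u)=g_\xi(u)$ eventually for each $\xi\le\alpha$ and $u\in S$, then $g\in H(\alpha,n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction on the level of $b$. If it is at most $\beta$, apply (1) and (2). If $b=(\xi+1,n)$ with $\xi\ge\beta$, take $m>2n$ with $(\beta,0)\le(\xi,m)$. For large $j$ we have $y\in V(\xi,m)$, so $\pi_\xi(y)\in Z$ by (4), and hence $\pi_\xi(y)\in P_n$. At limit levels use the second part of (1).

(b) Given $\xi<\alpha$ and $u\in S$, choose $m$ and $k$ with $u\notin P_m$ and $(\xi+1,m)\le(\alpha,k)$. The $\xi$-th entry of each member of $H(\alpha,k)$ fixes $u$. So the value at $u$ of the $\xi$-th entry of $\lift{\sigma}{\alpha}$ depends only on $\sigma\rs2^{<k}$, and (b) follows.
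\end{proof}

\begin{proposition}\label{local}
Assume $\diamondsuit$. The labels and lifts can be chosen so that (1)--(5) hold, together with:
\begin{enumerate}
\item[(6)] if $y_\nu\in K_\nu\setminus E$ for all $\nu<\omega_1$, then there is $\delta<\omega_1$ such that every $V(b)$ contains some $y_\nu$ with $\nu<\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix countable sets $A_\alpha\subseteq C^\alpha$ such that, for every sequence $(y_\nu)_{\nu<\omega_1}$ in $X$, we have $A_\alpha=\{y_\nu\rs\alpha:\nu<\alpha\}$ for stationarily many $\alpha$. We regard members of $A_\alpha$ as points of $X$ by appending zeros. We proceed by recursion on $\alpha$. Conditions (2) and (4) need only be checked for single steps, and at zero and successor ordinals everything follows from the definitions.

Let $\alpha$ be a limit. By (1) we can choose a path of steps
\[
(0,0)=a_0\to a_1\to a_2\to\cdots
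\]
that is cofinal in $(\alpha\times\omega,\le)$. Write $a_i=(\xi_i,n_i)$, let $B_i$ be the block of the $i$-th step, and let $(\alpha_n,n)$ be the first term with threshold $n$. The \emph{pieces} $\pi_{\xi_i}^{-1}[B_i]$ partition $X\setminus K_\alpha$.

Call $\alpha$ \emph{relevant} if no member of $A_\alpha$ agrees below $\alpha$ with a member of $E$, and the levels of the members of $A_\alpha$ are unbounded in $\alpha$. In this case we choose the path so that infinitely many steps have an \emph{assigned point} $y^*\in A_\alpha$. Such a step is of kind (ii) and starts at $(\xi,n)$, where $\xi$ is the level of $y^*$ and $n$ is so large that $y^*(\xi)\notin P_n$. Thus $y^*$ lies in the piece of the step.

\smallskip
\noindent\emph{Claim.} Consider a step of the path that starts at $a=(\xi,n)$ and has block $B$. There are a function $\ell:\pi_\xi^{-1}[B]\to2^n$, and a homomorphism $\sigma\mapsto\sigma'$ from letter maps to elementary maps supported in $B$, depending only on $\sigma\rs2^n$, such that:
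\begin{itemize}
\item[(A)] $\ell$ is constant on $\equiv_\xi$-classes;
\item[(B)] $\ell(\hat g(y))=\sigma(\ell(y))$ whenever $g\in H(\xi,0)$ and $g_\xi\rs B=\sigma'\rs B$;
\item[(C)] $\ell(y)=0^n$ if $\pi_\xi(y)\in Z$ or $y=y^*$, and $\ell(y)=\one\rs n$ if $y\in E$.
\end{itemize}

We may assume $n\ge1$. If $y^*$ is assigned and $y^*(\xi)=\one$, then $\theta_{\xi,\one}(y^*)\notin K_\alpha$, and we choose $b\ge a$ of level below $\alpha$ with $\theta_{\xi,\one}(y^*)\notin V(b)$. Otherwise let $b=a$. Take $k>2n$ as in Lemma~\ref{easy}(a) for $\xi$ and $b$. If $y^*$ is assigned and $y^*(\xi)\ne\one$, take $k$ so large that $y^*(\xi)\rs k\ne\one\rs k$.

For each $j<k+2n$, the size of $B\cap2^j$ is divisible by $2^n$. Identify this set with a product $2^n\times I_j$ in such a way that $0^j$ and $\one\rs j$, when they belong to $B$, have first coordinates $0^n$ and $\one\rs n$ respectively. Here $\sigma'$ acts by $\sigma$ on the first coordinate, and $\ell(y)$ is the first coordinate of $\pi_\xi(y)$.

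Every other $u\in B$ can be written as $s\cat v\cat w\cat u'$ with $|s|=k$ and $|v|=|w|=n$. Whether such a sequence lies in $B$ depends only on $s$, and $s\neq 0^k$. Let $w^*$ be the $w$-part of $y^*(\xi)$, or $0^n$ if no point is assigned. Put
\[
\sigma'(u)=s\cat\bigl(\sigma(v+\one\rs n)+\one\rs n\bigr)\cat\bigl(\sigma(w+w^*)+w^*\bigr)\cat u'.
\]
If $\pi_\xi(y)=u$, let $y^\circ=\theta_{\xi,q}(y)$, where $q=s\cat v\cat w\cat\zero$. Define
\[
\ell(y)=\begin{cases}v+\one\rs n&\text{if }s=\one\rs k\text{ and }y^\circ\in V(b),\\ w+w^*&\text{otherwise.}\end{cases}
\]
By (3), the $\equiv_\xi$-class of $y^\circ$ does not change when $y$ is replaced by an $\equiv_\xi$-equivalent point, or by $\hat g(y)$ with $g$ as in (B). By (4), $V(b)$ is a union of $\equiv_\xi$-classes. This gives (A) and (B). The point $y^*$ falls under the second case, so $\ell(y^*)=0^n$. If $y\in E$ lies in this part of the piece, then $u\subseteq\one$ by (5). So either $y^\circ=o$ or $\pi_\xi(y^\circ)=0^j$ with $j\ge k$. Thus $y$ falls under the first case, with $v=0^n$. The Claim is proved.

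\smallskip
Let $\ell_i$ and $\sigma\mapsto\sigma^{i}$ be given by the Claim for the $i$-th step, and let $\pi_\alpha$ agree with $\ell_i$ on the $i$-th piece. The element $\lift{\sigma^i}{\xi_i}$ belongs to $H(a_i)$. It commutes with every member of $H(a_{i+1})$, since their $\xi_i$-th entries have disjoint supports and the lift is a homomorphism. Below $\alpha$ we define
\begin{equation}\label{product}
\lift{\sigma}{\alpha}=\lift{\sigma^0}{\xi_0}\lift{\sigma^1}{\xi_1}\lift{\sigma^2}{\xi_2}\cdots.
\end{equation}
For given $\xi<\alpha$ and $m$, almost all factors lie in $H(\xi+1,m)$, so their $\xi$-th entries are supported in $P_m$. Hence each entry of the product is a well-defined regular map fixing $\zero$. The factors for different steps commute, so the lift is a homomorphism.

Condition (1) is clear. By Lemma~\ref{easy}(b), the product of the factors from the $i$-th on lies in $H(a_i)$. If $\sigma$ fixes all sequences of length less than $n$, the factors before $(\alpha_n,n)$ are trivial, and (2) follows.

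For (3) it suffices to consider a point $y$ in some piece, say the $i$-th. By (B), the product of the factors from the $i$-th on moves $y$ to a point of the same piece with label $\sigma(\ell_i(y))$. For $j<i$, the $j$-th factor moves each point of $V(a_i)$ within its $\equiv_{\xi_j}$-class, and so within its $\equiv_{\xi_i}$-class by (4). By (A) the label is unchanged.

For (4), consider the step $(\alpha_n,n)\to(\alpha,n)$. A point of $V(\alpha,n)\setminus K_\alpha$ lies in the $i$-th piece for some $a_i\ge(\alpha_n,n)$. Apply (4) at $a_i$, and then (A) and (C). Condition (5) follows from (C). This completes the recursion.

Finally let $(y_\nu)$ be as in (6). There is a relevant $\delta$ with $A_\delta=\{y_\nu\rs\delta:\nu<\delta\}$. By (C), the set $\{\pi_\delta(y_\nu):\nu<\delta\}$ contains infinitely many members of $Z$. Now apply Lemma~\ref{easy}(a).
\end{proof}

Fix these labels and lifts in a ground model of $\diamondsuit$ and GCH. They are determined by the paths and by finitely many parameters for each step. In an extension preserving $\omega_1$ we use the same paths and parameters, so (1)--(5) and the rest of this section remain valid there. Condition (6) is asserted only for the ground model. A letter map is determined by its restriction to $S$, and we identify it with its reinterpretation in an extension.

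Let $W_\alpha$ be the countable group generated by all $\lift{\tau}{\xi}$ such that either $\xi<\alpha$ and $\tau$ is an elementary map equal to the identity near $\zero$, or $\xi=\alpha$ and $\tau$ moves only finitely many points. These groups increase with $\alpha$. Put $N_\alpha=W_\alpha H(\alpha,0)$.

\begin{lemma}\label{groups}
\begin{itemize}
\item[(a)] Each $w\in W_\alpha$ commutes with all members of $H(\alpha,n)$ when $n$ is large.
\item[(b)] $N_\alpha$ is a group that normalizes $W_\alpha$, and $N_\alpha=W_\alpha H(\alpha,n)=H(\alpha,n)W_\alpha$ for every $n$. For $k\in N_\alpha$ and $m<\omega$ there is $n$ with $k^{-1}H(\alpha,n)k\subseteq H(\alpha,m)$.
\item[(c)] If $\alpha\le\gamma$, then $N_\gamma\subseteq N_\alpha$.
\item[(d)] If $k\in N_\alpha$, then for large $n$ the map $\hat k$ permutes $V(\alpha,n)$, and $\pi_\alpha\circ\hat k=k_\alpha\circ\pi_\alpha$ on this set.
\end{itemize}
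\end{lemma}

\begin{proof}
Consider a generator $w=\lift{\tau}{\xi}$ with $\xi<\alpha$ and with $\tau$ the identity on $P_m$. It commutes with $H(\xi+1,m)$, and it moves each point of $V(\xi+1,m)$ within its $\equiv_\xi$-class. By (1), (2) and (4), this gives (a) and the identity in (d) for $w$. For the remaining generators (a) is clear. For them and for members of $H(\alpha,0)$, the identity in (d) is (3). Now (a) follows for all of $W_\alpha$.

We have $H(\alpha,0)\subseteq W_\alpha H(\alpha,n)$, by factoring off the action on sequences of length less than $n$. Moreover $H(\alpha,n)$ is normal in $H(\alpha,0)$. Together with (a), these facts give (b). The identity in (d) passes to products. Since $\hat k$ preserves $K_\alpha$, and its inverse off $K_\alpha$ is induced by $k^{-1}$, we obtain (d).

We prove (c) by induction on $\gamma>\alpha$. As $H(\gamma,n)\subseteq H(\alpha,0)$ for large $n$, it suffices to consider the generators $\lift{\tau}{\xi}$ of $W_\gamma$. If $\xi<\alpha$, the generator lies in $W_\alpha$. If $\alpha\le\xi<\gamma$, it lies in $N_\xi\subseteq N_\alpha$. If $\xi=\gamma$, then by the successor formula or by \eqref{product} it agrees below $\gamma$ with a finite product of generators of the first two types. It therefore differs from that product by a member of $H(\alpha,0)$.
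\end{proof}

\section{Compact topologies from charts.}

A \emph{word} is a sequence $t\in C^\gamma$ with $\gamma\le\omega_1$, and $|t|=\gamma$ is its length. Two words of the same successor length are \emph{equivalent} if their last entries differ by a member of $Q$. Two words of the same limit length are \emph{equivalent} if they agree on a final segment. We write $t^{[\beta]}$ for the word obtained from $t$ by replacing the entries below $\beta$ with $\zero$.

\begin{definition}\label{atlas}
An \emph{atlas} is a set $R$ of pairwise inequivalent nonempty countable words, together with elements $g^r\in G$ for $r\in R$. A word is \emph{charted} if all its nonempty initial segments, itself included, are equivalent to members of $R$. We require the following.
\begin{itemize}
\item Each member of $R$ is charted. Each nonempty countable zero word $r$ belongs to $R$, and for it $g^r=1$.
\item Each $r\in R$ of successor length has the form $(o\rs\xi)\cat c$, and $g^r=\lift{\sigma}{\xi}$ for a regular $\sigma$ with $\sigma(\zero)=c$.
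\item For each $r\in R$ of limit length, $g^r$ fits $r$ in the sense below.
\end{itemize}
For charted $t$ we define $g^t$ by recursion on $|t|$, starting with $g^\varnothing=1$. If $|t|=\xi$, $r=(o\rs\xi)\cat c\in R$ and $q\in Q$, then
\[
g^{t\cat(c+q)}=g^t\lift{\tau_q}{\xi}\,g^r.
\]
If $t$ has limit length and is equivalent to $r\in R$, and $\beta$ is the least ordinal from which they agree, then
\begin{equation}\label{limitchart}
g^t=g^{t\rs\beta}(g^{r\rs\beta})^{-1}g^r.
\end{equation}
The members of $\CC_t=g^tW_{|t|}$ are the \emph{charts} of $t$. An element $h\in G$ \emph{fits} a word $r$ of limit length $\gamma\le\omega_1$ if its entries are regular and are the identity from $\gamma$ on, and for all $\beta<\gamma$ we have
\[
h_\beta(\zero)=r(\beta)\qquad\text{and}\qquad (g^{r\rs\beta})^{-1}h\in N_\beta.
\]
The atlas is \emph{complete} if all countable words are charted.
\end{definition}

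By induction, the entries of $g^t$ are regular and are the identity from $|t|$ on, and $g^t_\beta(\zero)=t(\beta)$ for $\beta<|t|$.

\begin{lemma}\label{cosets}
Let $t$ be a charted word of length $\gamma$ and let $\beta\le\gamma$.
\begin{itemize}
\item[(a)] $\CC_{t^{[\beta]}}\subseteq N_\beta$, and $f\,\CC_{t^{[\beta]}}=\CC_t$ for every $f\in\CC_{t\rs\beta}$.
\item[(b)] Each member of $\CC_{t^{[\beta]}}$ lies in the group generated by $W_\gamma$, the lifts $\lift{\tau_q}{\xi}$ with $\xi\ge\beta$, and the elements $(g^{r\rs\beta})^{-1}g^r$ with $r\in R$ and $|r|>\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $\gamma$; the case $\beta=\gamma$ is trivial. Suppose first that $\gamma$ is a limit, and that $t$ agrees with $r\in R$ from $\beta_0$ on, where $\beta_0$ is least. For $\beta_0\le\alpha<\gamma$ put $k_\alpha=(g^{r\rs\alpha})^{-1}g^r\in N_\alpha$. By induction, $(g^{r\rs\beta_0})^{-1}g^{r\rs\alpha}$ is a chart of $(r\rs\alpha)^{[\beta_0]}=(t\rs\alpha)^{[\beta_0]}$. So \eqref{limitchart} gives
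\[
g^t\in\CC_{t\rs\alpha}\,k_\alpha=g^{t\rs\alpha}k_\alpha W_\alpha.
\]
The same computation applies to $t^{[\beta]}$ when $\alpha$ is large.

Thus, whether $\gamma$ is a limit or a successor, there are $\alpha\in[\beta,\gamma)$ and $k\in N_\alpha$ such that, with $s=t\rs\alpha$,
\[
\CC_t=g^skW_\gamma\qquad\text{and}\qquad\CC_{t^{[\beta]}}=g^{s^{[\beta]}}kW_\gamma.
\]
As $k$ normalizes $W_\alpha$, (a) follows from the inductive hypothesis for $s$ and Lemma~\ref{groups}(c). So does (b), once we note that in the limit case $k$ is the product of the inverse of $(g^{r\rs\beta})^{-1}g^{r\rs\alpha}\in\CC_{(r\rs\alpha)^{[\beta]}}$ and $(g^{r\rs\beta})^{-1}g^r$.
\end{proof}

In particular, every chart of $t$ fits the point of $X$ obtained by appending zeros to $t$.

\begin{theorem}\label{topology}
Every complete atlas determines a compact, Hausdorff, zero-dimensional topology on $X$ with the following properties. The sets $V(a)$ form a clopen base at $o$, and $\hat h$ is a homeomorphism whenever $h$ fits a point of $X$.
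\end{theorem}

\begin{proof}
Put $U(t,n)=\hat g^t[V(|t|,n)]$, and let $\NN(x)$ be the filter generated by the sets $U(x\rs\alpha,n)$. Suppose $h$ fits a point that extends $t\in C^\alpha$. By Lemma~\ref{groups}(d),
\begin{equation}\label{same}
\hat h[V(\alpha,n)]=U(t,n)\qquad\text{for all large }n.
\end{equation}
Take $h=g^{x\rs\gamma}$ with $\gamma\ge\alpha$ and use (1) and (2). We see that each $U(x\rs\alpha,n)$ contains some $U(x\rs\gamma,m)$.

\smallskip
\noindent\emph{Claim.} If $h$ fits $x\in X$, then $\hat h$ maps $\NN(y)$ onto $\NN(\hat h(y))$ for every $y\in X$.

For $y=o$ this is \eqref{same}. Suppose $y$ has level $\beta$. Put $c=y(\beta)$ and $y'=\hat h(y)$, and let $h_\beta$ agree with $\tau_q$ near $c$. Write $h=fj$, where $f=g^{x\rs\beta}\lift{\tau_q}{\beta}$. Then $j\in N_\beta$, and $j_\beta$ is the identity near $c$.

Fix $\gamma>\beta$ and let $g=g^{y\rs\gamma}$, a member of $N_\beta$. By definition $fg^{y\rs(\beta+1)}=g^{y'\rs(\beta+1)}$. Since $y$ and $y'$ agree above $\beta$, Lemma~\ref{cosets}(a) gives $fg\in\CC_{y'\rs\gamma}$. By \eqref{same}, it therefore suffices to show that $\hat\jmath$ permutes $\hat g[V(\gamma,n)]$ for large $n$.

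If $n$ is large and $z\in V(\gamma,n)$, then $\pi_\beta(z)$ is as close to $\zero$ as we please. By Lemma~\ref{groups}(d), $\pi_\beta(\hat g(z))$ is then close to $c$, so it is different from $\zero$ and is fixed by $j_\beta$. Hence $\hat\jmath^{\pm1}\hat g(z)\equiv_\beta\hat g(z)$, and so $\hat g^{-1}\hat\jmath^{\pm1}\hat g(z)\equiv_\beta z$. By (4), these two points lie in $V(\gamma,n)$. The Claim is proved.

\smallskip
Next we show by induction that each $\pi_\alpha$ is continuous with respect to the filters $\NN(y)$. If $y\in K_\alpha$, then $g^{y\rs(\alpha+1)}=\lift{\sigma}{\alpha}$ for some $\sigma$ with $\sigma(\zero)=y(\alpha)$, and by (3)
\[
U(y\rs(\alpha+1),n)=\pi_\alpha^{-1}[\sigma[P_n]].
\]
So $\pi_\alpha$ is continuous at $y$. Let $y\notin K_\alpha$. For successor $\alpha$ use the continuity of $\phi$. For limit $\alpha$, the pieces and the fibers of the functions $\ell_i$ are finite Boolean combinations of sets $\pi_\xi^{-1}[B]$ and $\theta_{\xi,q}^{-1}[V(b)]$, where $B$ is clopen and all levels are below $\alpha$. These sets are clopen by the inductive hypothesis and the Claim.

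It follows that every $V(a)$ is clopen, and then so is every $U(t,n)$. Thus the filters $\NN(x)$ are the neighborhood filters of a zero-dimensional topology. It is Hausdorff because $\bigcap_nU(t,n)=\{y:y\supseteq t\}$.

Finally let $\mathcal U$ be an ultrafilter on $X$. We construct $x$ by recursion so that $U(x\rs\alpha,n)\in\mathcal U$ for all $\alpha$ and $n$. Given $x\rs\alpha$, let $x(\alpha)$ be the $\mathcal U$-limit of $\pi_\alpha\circ(\hat g^{x\rs\alpha})^{-1}$. This limit has infinite length, so it lies in $C$. The set $U(x\rs(\alpha+1),n)$ is the preimage of a neighborhood of $x(\alpha)$ under the same map, so it belongs to $\mathcal U$. At a limit $\gamma$ we have $V(\gamma,n)=V(\gamma_n,n)$, so by \eqref{same} the set $U(x\rs\gamma,n)$ contains some $U(x\rs\gamma_n,m)$. Thus $\mathcal U$ converges to $x$.
\end{proof}

\begin{lemma}\label{thread}
For every complete atlas, the map $\xi\mapsto e_\xi$, $\omega_1\mapsto o$, is a homeomorphism from $\omega_1+1$ onto $E$.
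\end{lemma}

\begin{proof}
It suffices to prove continuity. At $\omega_1$ this holds because $K_\alpha\subseteq V(\alpha,n)$. Let $\xi_i$ increase to $\delta<\omega_1$. Then $e_{\xi_i}\in K_{\delta_n}\subseteq V(\delta,n)$ for large $i$. So by (5), $\pi_\delta(e_{\xi_i})=\one\rs k_i$ with $k_i\to\infty$. By (3) and Lemma~\ref{easy}(a), $\theta_{\delta,\one}(e_{\xi_i})$ converges to $o$. As $\theta_{\delta,\one}$ is a homeomorphism exchanging $o$ and $e_\delta$, the points $e_{\xi_i}$ converge to $e_\delta$.
\end{proof}

\section{Forcing homogeneity.}

Given an atlas, let $r$ be a word whose proper initial segments are charted. We define a poset $\RR_r$ that adds a chart for $r$ if $r$ is countable, and a homeomorphism if $|r|=\omega_1$. A largest element is adjoined to each poset.

Suppose first that $r=(o\rs\xi)\cat c$. A condition is a pair $(\tau,U)$, where $\tau$ is elementary and $U$ is a clopen neighborhood of $\zero$ with $c\in\tau[U]$. We put $(\tau',U')\le(\tau,U)$ if $U'\subseteq U$ and $\tau'=\tau$ off $U$. By exchanging small cones around $\zero$ and $\tau^{-1}(c)$, we can extend any condition so that $U$ and $\tau[U]$ are as small as we like. A filter meeting these dense sets yields a regular $\sigma$ with $\sigma(\zero)=c$, and we put $h=\lift{\sigma}{\xi}$. If $(\tau,U)$ is in the filter and $U$ contains no sequence of length less than $n$, then $h\in\lift{\tau}{\xi}H(\xi,n)$.

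Suppose next that $|r|=\gamma\le\omega_1$ is a limit. A condition is a pair $(g,a)$, where $a=(\beta,n)$, $\beta<\gamma$ and $g\in\CC_{r\rs\beta}$. We put
\[
(g',a')\le(g,a)\quad\text{if}\quad a\le a'\ \text{ and }\ g'\in gH(a).
\]
Let $b\ge a$ have level $\beta'<\gamma$. Then $g^{-1}\CC_{r\rs\beta'}\subseteq N_\beta=H(a)W_\beta$, so $(g,a)$ has an extension of the form $(g',b)$.

Fix $\xi<\gamma$. If $a\ge(\xi+1,m)$, then all extensions of $(g,a)$ have the same $\xi$-th entry off $P_m$. By raising the threshold we can take $m$ as large as we like, and thus make $g_\xi[P_m]$ as small a neighborhood of $r(\xi)$ as we like. So a filter meeting these dense sets determines a regular map $h_\xi$ with $h_\xi(\zero)=r(\xi)$. Let $h_\xi=\mathrm{id}$ for $\xi\ge\gamma$. By Lemma~\ref{easy}(b),
\begin{equation}\label{generic}
h\in gH(a)\quad\text{for every }(g,a)\text{ in the filter.}
\end{equation}
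Hence $h$ fits $r$.

If $r$ is countable, only countably many dense sets were used. So complete atlases exist in every model, by recursion on the length of words.

We now define a finite support iteration $(\PP_\zeta)_{\zeta\le\omega_2}$ over the ground model, and with it an increasing sequence of atlases. The first atlas consists of the zero words. At stage $\zeta$ we are given an ordinal $0<\gamma_\zeta\le\omega_1$ and a $\PP_\zeta$-name for a word $r_\zeta$ of length $\gamma_\zeta$, which has the form $(o\rs\xi)\cat c$ if $\gamma_\zeta=\xi+1$. The stage is \emph{active} if all proper initial segments of $r_\zeta$ are charted, and $r_\zeta$ is equivalent neither to a zero word nor to $r_\eta$ for an earlier active $\eta$. At an active stage we force with $\RR_{r_\zeta}$, and if $\gamma_\zeta<\omega_1$ we add $r_\zeta$ to the atlas, with the generic $h$ as $g^{r_\zeta}$. At other stages the forcing is trivial. By GCH and the usual bookkeeping, each nice name for a word of the required form is listed cofinally often.

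The next lemma is the heart of the argument.

\begin{lemma}\label{reduction}
Let $\lambda\le\omega_2$, and suppose $\PP_\zeta$ is ccc for all $\zeta<\lambda$. Let $M$ be a countable elementary submodel of a sufficiently large fragment of the ground model, containing $\lambda$, the iteration, and the objects of \S2. For every $p\in\PP_\lambda$ there is $p^*\in\PP_\lambda\cap M$ such that every extension of $p^*$ in $M$ is compatible with $p$.
\end{lemma}

\begin{proof}
Let $\delta=M\cap\omega_1$. If $\zeta\in M$, then $\gamma_\zeta<\delta$ or $\gamma_\zeta=\omega_1$. Suppose that $\zeta\in M\cap\lambda$ is active and $\gamma_\zeta=\omega_1$. By ccc, $r_\zeta$ is nonzero cofinally often below $\delta$. Likewise it differs cofinally often below $\delta$ from $r_{\zeta'}$, for each earlier active $\zeta'\in M$ with $\gamma_{\zeta'}=\omega_1$. So $r_\zeta\rs\delta$ is equivalent to $r_{\eta(\zeta)}$ for an active $\eta(\zeta)<\zeta$, and the map $\zeta\mapsto\eta(\zeta)$ is one-to-one. Since $\gamma_{\eta(\zeta)}=\delta$, we have $\eta(\zeta)\notin M$.

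For active $\eta$ with $\delta<\gamma_\eta<\omega_1$, write $T_\eta=(g^{r_\eta\rs\delta})^{-1}g^{r_\eta}\in N_\delta$.

\smallskip
\noindent\emph{Step 1: preparing $p$.} We go through the support of $p$ from the top down. At a coordinate $\zeta$ we may extend $p(\zeta)$, and we then extend $p\rs\zeta$ to decide certain information. This may enlarge the support below $\zeta$, but the process ends after finitely many rounds. First decide whether $\zeta$ is active, and discard the coordinate if it is not. Otherwise make $p(\zeta)$ different from the largest element and proceed as follows.

If $\gamma_\zeta<\delta$, then $p(\zeta)$ has the form $(\tau,U)$, or the form $(g^{r_\zeta\rs\beta}w,a)$ with $w\in W_\beta$. Decide $\tau$ and $U$, or $w$ and $a$. These objects belong to $M$.

If $\gamma_\zeta=\xi+1>\delta$, decide $p(\zeta)=(\tau,U)$ and put $k_\zeta=\lift{\tau}{\xi}$.

If $\gamma_\zeta>\delta$ is a limit, extend $p(\zeta)$ to some $(g,a)$ with $a$ of level at least $\delta$, decide $a$, and put $k_\zeta=(g^{r_\zeta\rs\delta})^{-1}g$. By Lemma~\ref{cosets}(b), $k_\zeta$ is a finite product of ground model elements of $N_\delta$ and elements $T_\eta^{\pm1}$ with $\eta<\zeta$. Decide such an expression, and put the indices $\eta$ occurring in it into the support. If in addition $\zeta\in M$, put $\zeta$ into a finite set $J$. In that case also decide $\eta(\zeta)$, put it into the support, and decide the least ordinal $\beta_\zeta<\delta$ from which $r_\zeta\rs\delta$ and $r_{\eta(\zeta)}$ agree.

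Finally suppose that the coordinate is $\eta=\eta(\zeta)$ for some $\zeta\in J$. Extend $p(\eta)$ to some $(g_0,a)$ with $a$ of level $\beta\ge\beta_\zeta$. Decide $a$, and decide the element $w\in W_\beta$ such that
\begin{equation}\label{decide}
(g^{r_\eta\rs\beta_\zeta})^{-1}g_0=g^{(r_\eta\rs\beta)^{[\beta_\zeta]}}w.
\end{equation}
This element exists by Lemma~\ref{cosets}(a). We continue to call the resulting condition $p$.

\smallskip
\noindent\emph{Step 2: approximating $k_\zeta$.} For large $l<\omega$, define $p_l\le p$ by changing the coordinates $\eta$ in the support with $\delta<\gamma_\eta<\omega_1$. If $\gamma_\eta$ is a limit, raise the threshold to $l$. If it is a successor, delete from $U$ all sequences of length less than $l$. By \eqref{generic} and its analogue for successors, for every $m$ and all large $l$ the condition $p_l$ forces $T_\eta\in k_\eta H(\delta,m)$ for these $\eta$.

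We apply Lemma~\ref{groups}(b) to the expressions decided in Step 1, by induction along the support. This gives ground model elements $\bar k_\zeta\in N_\delta$ such that, for every $m$,
\begin{equation}\label{approx}
p_l\rs\zeta\Vdash k_\zeta\in\bar k_\zeta H(\delta,m)\qquad\text{for all large }l.
\end{equation}
(For a ground model element $k$, the proof of Lemma~\ref{groups}(b) gives the same $n$ in every extension.)

\smallskip
\noindent\emph{Step 3: defining $p^*$.} The support of $p^*$ is the part of the support of $p$ that lies in $M$. If $\gamma_\zeta<\delta$, let $p^*(\zeta)$ name the condition described by the objects decided in Step 1. Here and below, the name denotes the largest element whenever the description does not give a condition.

Let $\zeta\in J$. Write $x=r_\zeta$, $\eta=\eta(\zeta)$, $r=r_\eta$, $\bar k=\bar k_\zeta$ and $p(\eta)=(g_0,a)$, where $a$ has level $\beta$. With $w$ as in \eqref{decide}, put
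\[
f=g^{x\rs\beta_\zeta}\,g^{(x\rs\beta)^{[\beta_\zeta]}}\,w\in\CC_{x\rs\beta}.
\]
This element has a name in $M$. By \eqref{limitchart} and \eqref{decide}, $p\rs\zeta$ forces that the first component of $p(\zeta)$ is
\begin{equation}\label{three}
g=f\cdot(g_0^{-1}g^r)\cdot k_\zeta.
\end{equation}
Since $\bar k\in N_\beta$, there is $v\in W_\beta$ with $\bar k\in H(a)v$. Choose $a'\ge a$ of level $\beta$ such that $v$ commutes with $H(a')$, and put $p^*(\zeta)=(fv,a')$. Note that
\begin{equation}\label{inside}
fvH(a')\subseteq fH(a)v=fH(a)\bar k.
\end{equation}
All parameters in the definition of $p^*$ lie in $M$, so $p^*\in M$.

\smallskip
\noindent\emph{Step 4: amalgamation.} Let $p'\le p^*$ belong to $M$. Working in $M$ from the top down, we may extend $p'$ so that the following holds for each $\zeta\in J$, in the notation of Step 3. If $\zeta$ is active, then $p'(\zeta)=(g',b)$, where $p'\rs\zeta$ decides the pair $b$, of level $\beta'$, and the element $w'\in W_{\beta'}$ with
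\[
f^{-1}g'=g^{(x\rs\beta')^{[\beta]}}w'.
\]
We have $\beta'<\delta$ because $p'\in M$. Write $\bar k=v'k'$ with $v'\in W_{\beta'}$ and $k'\in H(b)$. Choose $b'\ge b$ of level $\beta'$ such that $v'$ commutes with $H(b')$. Now put
\[
s=g^{(r\rs\beta')^{[\beta]}}\,w'\,(v')^{-1}.
\]
The point is that $s$ has a $\PP_\eta$-name. If $s\in H(a)$, then $(g_0s,b')$ extends $p(\eta)$ in $\RR_r$. Let $\dot q_\eta$ name this condition if $s\in H(a)$, and name $p(\eta)$ otherwise.

Choose $m$ with $H(\delta,m)\subseteq H(b)$, simultaneously for all $\zeta\in J$, and choose $l$ as in \eqref{approx}. Let $p''$ be $p_l$ with each coordinate $\eta(\zeta)$ replaced by $\dot q_{\eta(\zeta)}$. This is well defined because the $\eta(\zeta)$ are distinct, and $p''\le p$.

We build a common extension of $p'$ and $p''$ by induction along their supports. At a coordinate outside $M$ the condition $p'$ is trivial. At a coordinate $\zeta\in M$ with $\gamma_\zeta<\delta$, either $p''$ is trivial or it is forced that $p'(\zeta)\le p^*(\zeta)=p''(\zeta)$. It remains to consider $\zeta\in J$. We argue below a common extension of $p'\rs\zeta$ and $p''\rs\zeta$.

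As $x$ and $r$ agree on $[\beta,\delta)$, we have
\[
s=f^{-1}g'(v')^{-1}=f^{-1}(g'k')\,\bar k^{-1}.
\]
Since $g'k'\in g'H(b)\subseteq fvH(a')$, \eqref{inside} shows that $s\in H(a)$. So $(g_0s,b')$ belongs to the generic filter at stage $\eta$, and $g_0^{-1}g^r\in sH(b')$ by \eqref{generic}. Now \eqref{three} and \eqref{approx} give
\[
g\in f\,sH(b')\,v'k'\,H(b)=fsv'\,H(b')\,k'H(b)=g'H(b).
\]
Therefore, after its threshold is raised sufficiently, $p(\zeta)$ extends $(g',b)=p'(\zeta)$.
\end{proof}

\begin{corollary}\label{precaliber}
Every $\PP_\lambda$ has precaliber $\aleph_1$. That is, each sequence $(p_\nu)_{\nu<\omega_1}$ of conditions has an uncountable centered subsequence.
\end{corollary}

\begin{proof}
We use induction on $\lambda$. Take a continuous $\in$-chain $(M_\nu)_{\nu<\omega_1}$ of models as in Lemma~\ref{reduction} with $p_\nu\in M_{\nu+1}$. For limit $\nu$ let $p^*_\nu\in M_\nu$ be given by the lemma for $p_\nu$. By the pressing down lemma, $p^*_\nu$ has a constant value $p^*$ on a stationary set $I$.

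Let $\nu_1<\dots<\nu_k$ belong to $I$. A common extension of $p^*,p_{\nu_1},\dots,p_{\nu_{j-1}}$, if one exists, can be found in $M_{\nu_j}$, and it is then compatible with $p_{\nu_j}$. By induction on $j$, the conditions $p_{\nu_1},\dots,p_{\nu_k}$ have a common extension.
\end{proof}

\begin{theorem}\label{homog}
In the extension by $\PP_{\omega_2}$ the atlas is complete, and the compactum $X$ that it determines is homogeneous. More precisely, let $\Sigma$ be the set of eventually zero points of $X$. For each $x\in X$ there is a homeomorphism $\Phi_x$ of $X$ with $\Phi_x(o)=x$ such that:
\begin{itemize}
\item[(a)] $\Phi_x(e_\xi)\in\Sigma$ for all $\xi$;
\item[(b)] if $x\in\Sigma$, then for all large $\xi$ the point $\Phi_x(e_\xi)$ is obtained from $x$ by changing its $\xi$-th entry from $\zero$ to $\one$.
\end{itemize}
\end{theorem}

\begin{proof}
By ccc, every word appears in an intermediate model. By the bookkeeping and induction on length, every countable word is charted. If $x\in\Sigma$ is zero from $\beta$ on, take $\Phi_x=\hat g^{x\rs\beta}$.

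If $x\notin\Sigma$, then $x$ agrees from some $\beta$ on with $r=r_\zeta$ for an active $\zeta$. The generic $h$ added at stage $\zeta$ fits $r$. Put
\[
\Phi_x=\hat g^{x\rs\beta}\circ(\hat g^{r\rs\beta})^{-1}\circ\hat h.
\]
This is a homeomorphism by Theorem~\ref{topology}. We have $\hat h(e_\xi)\in\Sigma$, and the other two maps change only coordinates below $\beta$.
\end{proof}

\section{Countably tight subspaces.}

We first show that $E$ is the only obstruction to countable tightness at $o$.

\begin{lemma}\label{tight}
In the extension by $\PP_{\omega_2}$, if $A\subseteq X\setminus E$ and $o\in\overline A$, then $o$ is in the closure of a countable subset of $A$.
\end{lemma}

\begin{proof}
Suppose first that $A\cap K_\alpha=\varnothing$ for some $\alpha$. Take a countable $A'\subseteq A$ with $\pi_\alpha[A']=\pi_\alpha[A]$. By (4), each $V(b)$ with $b\ge(\alpha,0)$ is a union of $\equiv_\alpha$-classes. So it meets $A'$, and $o\in\overline{A'}$.

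Otherwise choose $y_\nu\in A\cap K_\nu$ for each $\nu<\omega_1$, and suppose the lemma fails. Then there are pairs $a_\nu$ such that $y_\mu\notin V(a_\nu)$ whenever $\mu<\nu$. Let $\mathcal B$ be the algebra generated by the sets $V(a)$ and $\theta_{\xi,\one}[V(a)]$. Its members depend on countably many coordinates and have ground model Borel codes. It contains a neighborhood base at each point of the compact set $E$. So there are $U_\nu\in\mathcal B$ with $y_\nu\in U_\nu$ and $U_\nu\cap E=\varnothing$.

Return to the ground model, and let $p$ force all of this. Choose $p_\nu\le p$ deciding $a_\nu$ and $U_\nu$, and let $a_\nu$ and $U_\nu$ now denote the decided values. By Corollary~\ref{precaliber} there is an uncountable $I$ such that $\{p_\nu:\nu\in I\}$ is centered. For $\mu\in I$, consider the family
\[
\{U_\mu\}\cup\{V(\mu,n):n<\omega\}\cup\{X\setminus V(a_\nu):\nu\in I,\ \nu>\mu\}.
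\]
Each finite subfamily is forced by some condition to have nonempty intersection. By absoluteness it has nonempty intersection in the ground model. Apply Theorem~\ref{topology} there, to any complete atlas. The members of the family are closed in a compactum, so they have a common point $z_\mu$ in the ground model.

Now $z_\mu\in K_\mu\setminus E$, and $V(a_\nu)$ contains no $z_\mu$ with $\mu<\nu$. Enumerating $I$ in increasing order, we contradict Proposition~\ref{local}(6).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Force with $\PP_{\omega_2}$ over the constructible universe. By Theorems~\ref{topology} and~\ref{homog}, $X$ is a zero-dimensional homogeneous compactum with $\chi(X)\le\omega_1$. By Lemma~\ref{thread}, $t(X)\ge\omega_1$.

For $x\in\Sigma$, write the order type of $\{\xi:x(\xi)\ne\zero\}$ as $\mu+n$, where $\mu$ is zero or a limit and $n<\omega$. Let $X_0$ consist of the points of $\Sigma$ for which $n$ is even, let $X_1=\Sigma\setminus X_0$, and let $X_2=X\setminus\Sigma$. Every nonempty open set contains all extensions of some countable word, so each $X_i$ is dense. By Theorem~\ref{homog}(a) and (b), if $x\in X_i$ then $\Phi_x[E]\cap X_i$ is countable.

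Let $A\subseteq X_i$ and $x\in\overline A\cap X_i$. Either $x$ is in the closure of the countable set $A\cap\Phi_x[E]$, or $o$ is in the closure of $\Phi_x^{-1}[A]\setminus E$. In the second case Lemma~\ref{tight} gives a countable subset of $A$ with $x$ in its closure. Thus each $X_i$ is countably tight.
\end{proof}

\begin{corollary}\label{indep}
Each of the following statements is independent of ZFC.
\begin{itemize}
\item[(a)] Every homogeneous compactum that is a finite union of CT subspaces is CT.
\item[(b)] Every homogeneous compactum that is a countable union of dense CT subspaces is CT.
\end{itemize}
\end{corollary}

\begin{proof}
Both fail in the model of the Main Theorem. As observed in \cite{JvM}, both hold if $2^\omega<2^{\omega_1}$. Indeed, such a space has cardinality at most $\cont$ by Theorem~\ref{jvm}. By the \v Cech--Posp\'\i\v sil theorem it has a point of countable character, and so it is first countable.
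\end{proof}

A homogeneous $\sigma$-CT compactum has countable $\pi$-character \cite[Lemma 2.4]{JvM}. If it is a countable union of dense CT subspaces, then it also satisfies $wt(X)\le at(X)=\omega$ \cite[Corollary 3.26]{C2}. Hence we have the following.

\begin{corollary}\label{invariants}
It is consistent that there is a homogeneous compactum $X$ with $\pi\chi(X)=wt(X)=at(X)=\omega<t(X)$.
\end{corollary}

The tightness in the Main Theorem cannot be increased, even without homogeneity. This may well be known, and we include the short proof for completeness.

\begin{proposition}\label{upper}
Every $\sigma$-CT compactum $Y$ satisfies $t(Y)\le\omega_1$.
\end{proposition}

\begin{proof}
Let $Y=\bigcup_nY_n$ with each $Y_n$ CT, and suppose $t(Y)>\omega_1$. By Arhangel'ski\u{\i}'s theorem (see \cite{J}), $Y$ contains a free sequence $(y_\alpha)_{\alpha<\omega_2}$. Put $F_\alpha=\overline{\{y_\beta:\beta<\alpha\}}$ and $F=\bigcup_{\alpha<\omega_2}F_\alpha$. Each $F_\alpha$ is compact and open in $F$, and every subset of $F$ of size at most $\omega_1$ lies in some $F_\alpha$. Let $\mathcal F$ be a maximal filter of closed subsets of $F$ that contains all the sets $F\setminus F_\alpha$. As $F$ is countably compact, $\mathcal F$ is closed under countable intersections.

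Let $I$ be the set of all $n$ such that $Y_n$ meets every member of $\mathcal F$. There is $D\in\mathcal F$ that misses $Y_n$ for $n\notin I$ and is contained in the closure of $Y_n\cap F$ for $n\in I$. Choose increasing ordinals $\alpha_\nu$ and points $z_\nu\in D\cap F_{\alpha_{\nu+1}}\setminus F_{\alpha_\nu}$ for $\nu<\omega_1$, and put $O=\bigcup_\nu F_{\alpha_\nu}$. A complete accumulation point $z$ of the $z_\nu$ lies in $D\setminus O$, so $z\in Y_n$ for some $n\in I$. Since $O$ is open in $F$, each $z_\nu$ is in the closure of $Y_n\cap O$, and so is $z$. But $O$ contains the closure of each of its countable subsets. This contradicts the countable tightness of $Y_n$.
\end{proof}

Two questions remain about how far the Main Theorem can be sharpened. Our construction uses a third subspace because we have no control over how $\Phi_x[E]$ meets $X_0$ and $X_1$ when $x\notin\Sigma$.

\begin{question}
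Is it consistent that a homogeneous compactum of uncountable tightness is the union of two CT subspaces?
\end{question}

\begin{question}
Is the existence of a $\sigma$-CT homogeneous compactum of uncountable tightness consistent with Martin's Axiom and $\cont>\omega_1$?
\end{question}

\end{document}
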